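\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\eps{\varepsilon}
\def\tint{{\textstyle\int}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\title{Product Mixing for Sparse Sets in the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a subset of $A_n$ $K$-global if prescribing the images of $t$ points never raises its density by more than a factor $K^t$. We prove that if $X,Y,Z\subset A_n$ are $K$-global sets of densities $\alpha,\beta,\gamma\geq e^{-L}$, where $1\le L=o(n^{1/7})$ and
\[
  K^2L^3=o(n),
\]
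then $xy=z$ has at least $(1+o(1))\alpha\beta\gamma|A_n|^2$ solutions in $X\times Y\times Z$. The displayed condition is sharp up to a power of $\log n$, and the case $L=\log n$ contains Eberhard's one-sided mixing theorem. For four or more sets the condition $KL^5=o(n)$ suffices. Two consequences hold at all densities $\alpha\geq\exp(-n^{o(1)})$. First, a product-free set is almost covered by cosets of $t$-point stabilizers on which its density rises by a factor $n^{(1/2-o(1))t}$. Second, for any set $X$ of density $\alpha$, the set $XX^{-1}XX^{-1}$ contains a subgroup of density at least $\alpha^{1+o(1)}$, and $XX^{-1}X$ contains a coset of a pointwise stabilizer of density at least $\alpha^{2+o(1)}$. The exponents $1/2$, $1$ and $2$ are optimal. The main tools are an entropic decomposition into global pieces, a second-moment argument for planted matchings, and the level-$d$ inequality of Keevash and Lifshitz.
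\end{abstract}

\section{Introduction}

Subsets $X,Y,Z$ of a finite group $G$, of densities $\alpha,\beta,\gamma$, are said to \emph{mix} if $xy=z$ has about as many solutions in $X\times Y\times Z$ as it would for random sets, that is, if $\langle 1_X*1_Y,1_Z\rangle=(1+o(1))\alpha\beta\gamma$. A theorem of Gowers~\cite{gowers} shows that subsets of $A_n$ mix whenever $n\alpha\beta\gamma\to\infty$. Eberhard~\cite{eberhard} showed that sets of density of order $n^{-1/3}$ can have far too many solutions, but that the lower bound, which is the useful half, survives longer. Following his convention, we use $\ll$ for $o(\cdot)$ and $\lesssim$ for $O(\cdot)$.

\begin{theorem}[Eberhard]\label{eberhard}
Subsets $X,Y,Z\subset A_n$ whose densities satisfy $\min(\alpha\beta,\alpha\gamma,\beta\gamma)\gg(\log n)^7/n$ have $\langle 1_X*1_Y,1_Z\rangle\geq(1+o(1))\alpha\beta\gamma$.
\end{theorem}

No hypothesis on density alone can do much better, because of Kedlaya's product-free set~\cite{kedlaya}
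\begin{equation}\label{kedlaya}
  \{\pi\in A_n:\pi(1)\in I,\ \pi(I)\cap I=\emptyset\},\qquad 1\notin I,\quad |I|=\lfloor n^{1/2}\rfloor,
\end{equation}
which has density of order $n^{-1/2}$. However, this set is highly structured: prescribing $\pi(1)$ can raise its density by a factor of order $n^{1/2}$. One would like to know whether it is this structure that matters, rather than the density.

A \emph{pattern} is a set $S$ of pairs $(i,\pi(i))$ taken from some $\pi\in A_n$. The set $[S]$ of even permutations containing $S$ is a coset of the pointwise stabilizer of $|S|$ points. We say that a set of density $\alpha$ is \emph{$K$-global} if its density in $[S]$ is at most $K^{|S|}\alpha$ for every pattern $S$.

Keevash, Lifshitz, and Minzer, who determined the largest product-free subsets of $A_n$ for large $n$, also proved that a product-free set of density $\alpha\geq n^{-O(1)}$ has density at least $n^{|S|/4}\alpha$ in some proper coset $[S]$~\cite[Theorem~1.5]{klm}. Keevash and Lifshitz~\cite[Theorem~1.14]{kl} then proved two-sided mixing for $O(1)$-global sets down to the optimal density $\exp(-cn^{1/3})$. A two-sided estimate cannot tolerate $K$ larger than about $n^{1/3}$, by Eberhard's example, whereas~\eqref{kedlaya} suggests that the truth for the lower bound is about $n^{1/2}$. Our main theorem confirms this, and finds how the threshold depends on the density.

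\begin{theorem}\label{main}
Let $L\geq1$ and $K_1,K_2,K_3\geq L^2$. Suppose that $X,Y,Z\subset A_n$ have densities $\alpha,\beta,\gamma\geq e^{-L}$ and are $K_1$-, $K_2$-, $K_3$-global, respectively. If
\[
  L^3\max(K_1K_2,K_1K_3,K_2K_3)\ll n,
\]
then
\[
  \langle 1_X*1_Y,1_Z\rangle\geq(1+o(1))\alpha\beta\gamma.
\]
\end{theorem}

Every set of density $\alpha$ is $\alpha^{-1}$-global, so on taking $L=\log n$ we recover Theorem~\ref{eberhard}, with $(\log n)^5$ in place of $(\log n)^7$. In the symmetric case the theorem says that for any $L\ll n^{1/7}$ one-sided mixing holds as soon as $K\ll(n/L^3)^{1/2}$. We show in Section~\ref{examples} that for $L\geq2\log n$ this bound on $K$ is sharp up to a factor $O((\log n)^{3/2})$.

With a fourth set the exponent $1/2$ becomes $1$. This is as far as one can go, since a point stabilizer is $n$-global.

\begin{theorem}\label{main4}
Fix $k\geq4$, and let $K,L\geq1$ satisfy $KL^5\ll n$. If $X_1,\dots,X_k\subset A_n$ are $K$-global sets of densities $\alpha_1,\dots,\alpha_k\geq e^{-L}$, then every element of $A_n$ has at least $(1+o(1))\alpha_1\cdots\alpha_k|A_n|^{k-1}$ representations as $x_k\cdots x_1$ with $x_i\in X_i$.
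\end{theorem}

Both theorems have consequences for sets that are not assumed to be global. The first is a structure theorem for product-free sets. Compared with~\cite[Theorem~1.5]{klm} it raises the exponent from $1/4$ to $1/2$, applies to much sparser sets, and describes almost all of the set. The exponent is optimal by~\eqref{kedlaya}.

\begin{corollary}\label{structure}
Let $1\leq L\ll n^{1/7}$ and $K\ll(n/L^3)^{1/2}$. If $X\subset A_n$ is product-free of density $\alpha\geq e^{-L}$, then all but $o(|X|)$ elements of $X$ lie in a coset $[S]$, $S\neq\emptyset$, in which $X$ has density at least $K^{|S|}\alpha$.
\end{corollary}

The second is a Bogolyubov lemma. Keevash and Lifshitz~\cite[Theorem~1.3]{kl} showed that if $X=X^{-1}$ has density $\alpha\geq\exp(-cn^{1-1/M})$, where $M<\log n$, then $X^{8M}$ contains a pointwise stabilizer of density at least $\alpha^{5M}$. In a narrower range of densities we obtain the best possible exponents.

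\begin{corollary}\label{bogolyubov}
Let $X\subset A_n$ have density $\alpha\geq\exp(-n^{o(1)})$. Then $XX^{-1}XX^{-1}$ contains a pointwise stabilizer of density at least $\alpha^{1+o(1)}$, and $XX^{-1}X$ contains a coset $[S]$ of density at least $\alpha^{2+o(1)}$. Neither exponent can be reduced.
\end{corollary}

The proof of Theorem~\ref{eberhard} takes place in the standard representation. At our densities an unbounded number of representations matter, and their contributions can be much larger than the main term. We therefore use positivity first and Fourier analysis last. We decompose each set into $O(1)$-global pieces supported on cosets, sample one piece from each set independently, and show that the cosets can nearly always be fitted together without damaging the pieces. The decomposition is a fractional relative of the density-restoring partitions of G\"o\"os, Pitassi, and Watson~\cite{gpw} and the spread approximations of Kupavskii and Zakharov~\cite{kz}. We obtain it from the convex program defining the entropy of a convex corner~\cite{cklms}, which makes it stable under perturbation. The threshold $K^2L^3\ll n$ comes from a second-moment calculation modelled on the proof by Mossel, Niles-Weed, Sun, and Zadik~\cite{mnsz} of the spread lemma~\cite{alwz}, combined with the entropy inequality of Carlen, Lieb, and Loss used in~\cite{eberhard}.

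\emph{Notation.} Let $\Omega=\{1,\dots,n\}$ and $(n)_t=n(n-1)\cdots(n-t+1)$. We regard permutations and patterns as matchings between a left and a right copy of $\Omega$. Two sets of edges or vertices \emph{meet} if they share a vertex, and otherwise \emph{avoid} each other. For a set $N$ of vertices, $|S|_N$ is the number of edges of $S$ avoiding $N$. We write $\mu(S)$ for the density of $[S]$ and $\mu(S'\mid S)=\mu(S\cup S')/\mu(S)$. Any matching $S$ with at most $n-2$ edges is a pattern, with $\mu(S)=1/(n)_{|S|}$, and relabelling the other vertices identifies $[S]$ with $A_{n-|S|}$.

For a function $f$ we write $f(S)$ for its average on $[S]$, or $0$ if $S$ is not a pattern. A \emph{density} on $[S]$ is a function $f\geq0$ on $[S]$ with $f(S)=1$, and $\Ent(f)$ is the average of $f\log f$ on $[S]$. Distances between distributions are in total variation.

\section{Examples}\label{examples}

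Suppose that the left vertices are partitioned into classes of sizes $n_a$, and the right vertices into classes of sizes $m_b$. Let $\pi\in S_n$ be uniform among permutations having exactly $t_{ab}$ edges from class $a$ to class $b$, for all $a,b$. If $S$ has $s_{ab}$ such edges, then by symmetry
\begin{equation}\label{table}
  \P(\pi\supset S)=\frac{\prod_{a,b}(t_{ab})_{s_{ab}}}{\prod_a(n_a)_{\sum_bs_{ab}}\prod_b(m_b)_{\sum_as_{ab}}}.
\end{equation}
If some class has at least two elements, conditioning $\pi$ to be even at most doubles this probability.

\subsection{Global sets with too few solutions to $xy=z$}

\begin{proposition}
If $2\log n\leq L\ll n^{1/7}$, then there are $K$-global sets $X,Y,Z\subset A_n$ of densities $\alpha,\beta,\gamma\geq e^{-L}$ such that $K^2L^3\lesssim n(\log n)^3$ and
\[
  \langle1_X*1_Y,1_Z\rangle\leq(e^{-1}+o(1))\alpha\beta\gamma.
\]
\end{proposition}

\begin{proof}
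Put $s=\lfloor L/\log n\rfloor$, $a=\lceil(ns^3)^{1/2}\rceil$, $t=s^3-s^2$, and $K=2n/a$. Fix $I,J\subset\Omega$ with $|I|=a$ and $|J|=s$, and let
\[
  X=\{\pi:|\pi(I)\cap I|=t\},\qquad Y=Z=\{\pi:\pi(J)\subset I\}.
\]
For $x\in X$, we have $y\in Y$ and $xy\in Z$ exactly when $y(J)\subset I\cap x^{-1}(I)$. Hence
\[
  \frac{\langle1_X*1_Y,1_Z\rangle}{\alpha\beta\gamma}=\frac{(t)_s(n)_s}{(a)_s^2}\leq(1+o(1))(1-1/s)^s.
\]
We have $\beta=(a)_s/(n)_s\geq n^{-s}$ and $\beta=(1+o(1))(a/n)^s$. If $|S|\leq s$ then $1_Y(S)\leq(1+o(1))(a/n)^{s-|S|}$, and if $|S|>s$ then $K^{|S|}\beta\geq1$. So $Y$ is $K$-global.

Let $p_j$ be the probability that $|\pi(I)\cap I|=j$ for uniform $\pi$. For $1\leq j\leq3s^3$,
\[
  \frac{p_{j-1}}{p_j}=\frac{j(n-2a+j)}{(a-j+1)^2}=\frac{j}{s^3}\bigl(1+o(1/s)\bigr).
\]
Thus $p_t\geq e^{-O(s)}p_j$ for all $j\leq3s^3$. These $p_j$ sum to at least $1/2$ by Markov's inequality, so $\alpha=p_t\geq e^{-O(s)}$. Finally, \eqref{table} gives $1_X(S)\leq16^{|S|}\alpha$ when $|S|\leq a/2$, and for larger $S$ this bound is trivial.
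\end{proof}

\subsection{Triple products containing no large coset}\label{nocoset}

Fix $t\geq1$ and let $q=\lfloor n^{1/2}/2t\rfloor$. Choose disjoint $q$-sets $I_1,\dots,I_t,J_1,\dots,J_t$ and distinct points $v_1,\dots,v_t$ outside them. Let
\[
  X=\{\pi\in A_n:\pi(v_a)\in I_a\text{ and }\pi(J_b)\cap I_a=\emptyset\text{ for all }a,b\}.
\]
Given the conditions on the $v_a$, the others hold with probability at least $1/2$ by the union bound. So $X$ has density $\alpha=n^{-t/2+o(1)}$.

No $g$ with $g(J_b)=I_a$ lies in $XX^{-1}X$. Indeed, suppose $g=xy^{-1}z$ with $x,y,z\in X$, and put $u=z^{-1}y(v_a)$. Then $z(u)\in I_a$ gives $u\notin J_b$, while $g(u)=x(v_a)\in I_a$ gives $u\in J_b$. A pattern $S$ with fewer than $t$ edges avoids some $J_b$ on the left and some $I_a$ on the right, so $[S]$ contains such a $g$. Therefore every coset $[S]\subset XX^{-1}X$ has density at most $1/(n)_t=\alpha^{2+o(1)}$.

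\subsection{A product-free set which is $O(1)$-global}\label{globalfree}

Let $I,J,U$ be disjoint, with $|I|=|J|=q=\lceil n^{1/2}\rceil$ and $|U|=\lfloor n/2\rfloor$, and let
\[
  X=\{\pi\in A_n:|\pi(I)\cap J|=1,\ \pi(J)\subset U,\ \pi(I)\cap U=\emptyset\}.
\]
A product of two elements of $X$ sends some point of $I$ into $U$, so $X$ is product-free. Its density is $\exp(-O(n^{1/2}))$. Apply~\eqref{table} with left classes $I$, $J$, and the rest, and right classes $J$, $U$, and the rest. In each of the three small classes the falling factorials cancel to give at most $1$, or at most $1/q$ if the class contains an end of an edge of $S$ from $I$ to $J$. It follows that $\P(\pi\supset S)\leq O(1/n)^{|S|}$ for $|S|\leq n/10$. Larger patterns are covered by the density bound, so $X$ is $O(1)$-global. Thus even for bounded $K$, solutions can disappear altogether once $L$ has order $n^{1/2}$.

\section{Fourier analysis of tame functions}

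For $f:S_n\to\mathbf{R}$ and a partition $\lambda$ of $n$, let $f^\lambda$ be the projection of $f$ to the $\lambda$-isotypic component, and let $f^{=d}=\sum_{\lambda_1=n-d}f^\lambda$. We need the following level-$d$ inequality~\cite[Theorem~1.8]{kl}, in which densities and norms refer to the uniform measure on $S_n$.

\begin{theorem}[Keevash--Lifshitz]\label{leveld}
There is an absolute constant $C$ with the following property. Suppose $B\subset S_n$ has density $\beta$, and for every $t$ has density at most $r^{2t}\beta$ in every coset of the pointwise stabilizer of $t$ points. Then for $1\le d\leq\min(\frac18\log(1/\beta),10^{-5}n)$ we have
\[
  \|1_B^{=d}\|_2^2\leq\beta^2\bigl(Cr^4d^{-1}\log(1/\beta)\bigr)^d.
\]
\end{theorem}

Let $\ell$ be a positive integer. Call a function $u$ on a coset $[P]$ \emph{tame} if
\[
  0\leq u\leq2^\ell\qquad\text{and}\qquad u(P\cup S)\leq10^{|S|+1}\quad\text{for all }S.
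\]
For functions $u_1,\dots,u_k$ on $A_n$, let $\Lambda(u_1,\dots,u_k)$ be the average of $\prod_iu_i(x_i)$ over the solutions of $x_k\cdots x_1=1$ in $A_n$.

\begin{proposition}\label{tame}
Fix $k\geq3$. If $\ell^4\ll n$ and $u_1,\dots,u_k$ are tame functions on $A_n$, then
\[
  \Lambda(u_1,\dots,u_k)=\prod_{i=1}^k\tint u_i+o(1).
\]
\end{proposition}

\begin{proof}
Extend all functions by zero to $S_n$. We claim that a tame function $u$ satisfies
\begin{equation}\label{tameweights}
  \|u^{=d}\|_2^2\leq O(\ell)^d\qquad(1\leq d\leq\ell).
\end{equation}
Form a random set $B\subset A_n$ by including each $x$ independently with probability $(u(x)+1)/2^{\ell+1}$. By Hoeffding's inequality and the union bound, with probability at least $1-e^{-n}$ every density $1_B(S)$ with $|S|\leq\ell+2$ is within $2^{-\ell-2}$ of its expectation. In that case $B$ has density $\beta$ of order $2^{-\ell}$ in $S_n$, and satisfies the hypothesis of Theorem~\ref{leveld} with $r^2=300$. So $\|1_B^{=d}\|_2^2\leq\beta^2O(\ell)^d$. (For $d>\frac18\log(1/\beta)$ use $\|1_B\|_2^2=\beta\leq\beta^2e^{8d}$ instead.) Since $u^{=d}=2^{\ell+1}\E1_B^{=d}$, the claim follows from the triangle inequality.

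Now write $d_\lambda$ for the dimension of the irreducible representation $\rho_\lambda$, and $\hat u(\lambda)=\int_{S_n}u\rho_\lambda$. By Fourier inversion,
\[
  \Lambda(u_1,\dots,u_k)=2^{k-1}\sum_\lambda d_\lambda\tr\bigl(\hat u_k(\lambda)\cdots\hat u_1(\lambda)\bigr).
\]
The trivial and sign representations together give the main term. In general the summand is at most $d_\lambda^{1-k/2}\prod_i\|u_i^\lambda\|_2$ in magnitude. This bound is unchanged when $\lambda$ is transposed, so we may assume that the first row of $\lambda$ is at least as long as its first column, and hence that $\lambda_1\geq n^{1/2}$.

If $d\leq\min(\lambda_1,n-\lambda_1)$ then $d_\lambda\geq\binom{\lambda_1}{d}$. To see this, pass to a subdiagram consisting of the first row and $d$ more boxes, put $1,\dots,d$ at the start of the first row, and choose freely which $d$ of the remaining $\lambda_1$ entries go below it. By~\eqref{tameweights} and H\"older's inequality, the partitions with $n-\lambda_1=d\leq\ell$ therefore contribute at most
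\[
  (2\ell/n)^{d(k-2)/2}\,O(\ell)^{dk/2}\leq O(\ell^4/n)^{d(k-2)/2},
\]
and the sum of this over $d\geq1$ is $o(1)$. The remaining partitions have $d_\lambda\geq(n^{1/2}/\ell)^\ell\geq n^{\ell/4}$, and contribute at most $n^{-\ell/8}2^{k\ell}=o(1)$.
\end{proof}

Here is the plan for the rest of the proof. Take disjoint copies $\Omega_1,\dots,\Omega_k$ of $\Omega$, with indices modulo $k$, and view $x_i$ as a matching from $\Omega_i$ to $\Omega_{i+1}$. A solution of $x_k\cdots x_1=1$ is then a partition of the vertices into $k$-cycles. We will construct a small random system of disjoint cycles such that, on the corresponding cosets, each of our normalized indicator functions has a piece dominating a tame function of average nearly $1$. Each set asks for some edges of its own, and we must complete these to cycles using edges that the other sets did not ask for. The difficulty is that even a few such edges might create new dense cosets, which would call for further cycles. Section~\ref{decomposition} prevents this for edges at a small set of vertices, and Section~\ref{absorbing} for the remaining edges.

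\section{Decomposition into global pieces}\label{decomposition}

\subsection{A convex program}

Let $f$ be a density on a coset $[P]$, and let $\pi$ be a random permutation with density $f$. A \emph{cap} is a function $c\geq1$ on the patterns containing $P$, with $c(P)=1$. Define
\[
  V(c)=\max\bigl\{\E\log w(\pi):\ w:[P]\to[0,\infty),\ w(S)\leq c(S)\text{ for all }S\supset P\bigr\}.
\]
The feasible set is compact and contains $w=1$, and $\E\log(w/f)(\pi)\leq\log w(P)\leq0$ by Jensen's inequality. So the maximum exists and $0\leq V(c)\leq\Ent(f)$.

\begin{lemma}\label{program}
There are an optimal $w$ and a random pattern $T$, coupled with $\pi$ so that $P\subset T\subset\pi$, such that $w(T)=c(T)$ and, conditional on $T$, the permutation $\pi$ has density $\phi_T=w/c(T)$ on $[T]$. Moreover,
\begin{equation}\label{budget}
  \E\bigl(\log c(T)+\Ent(\phi_T)\bigr)=V(c)\leq\Ent(f).
\end{equation}
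\end{lemma}

\begin{proof}
Any optimal $w$ is positive on the support of $f$, and we may take it to vanish elsewhere. The constraints are linear, so there are Lagrange multipliers $p(S)\geq0$, vanishing unless $w(S)=c(S)$, such that
\[
  \frac{f(x)}{w(x)}=\sum_{S\subset x}\frac{p(S)}{c(S)\mu(S\mid P)}
\]
on the support of $f$. Multiplying by $w$ gives
\begin{equation}\label{mixture}
  f=\sum_Sp(S)\frac{\phi_S1_{[S]}}{\mu(S\mid P)}.
\end{equation}
Averaging over $[P]$ shows that $\sum_Sp(S)=1$, and~\eqref{mixture} then defines the coupling. For~\eqref{budget}, take expectations in $\log w(\pi)=\log c(T)+\log\phi_T(\pi)$.
\end{proof}

The advantage of this over a greedy decomposition is that, if lowering the cap hardly changes $V$, then it hardly changes the pieces.

\begin{lemma}\label{stability}
Let $w$ and $T$ be as in Lemma~\ref{program}. Let $c'\leq c$ be another cap, let $w'$ be optimal for $c'$, and put $\Delta=V(c)-V(c')$. Then
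\[
  \E\left(1-\frac{c'(T)}{c(T)}\right)\leq\Delta\qquad\text{and}\qquad\E\left(1-\frac{w'(\pi)}{w(\pi)}\right)_+\leq(2\Delta)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $\xi=w'(\pi)/w(\pi)$. Then $\E(\xi\mid T)\leq w'(T)/c(T)\leq c'(T)/c(T)$, so
\[
  \Delta=-\E\log\xi\geq\E(\xi-1-\log\xi)+\E\bigl(1-c'(T)/c(T)\bigr).
\]
Both terms are nonnegative, and $\xi-1-\log\xi\geq\frac12(1-\xi)_+^2$.
\end{proof}

\subsection{Heavy vertices and light edges}

We prove Theorems~\ref{main} and~\ref{main4} together. Let $k\geq3$, let $X_i$ be $K_i$-global of density $\alpha_i\geq e^{-L}$ for $1\leq i\leq k$, and assume the hypothesis of the relevant theorem. Put $K=\max_iK_i$ and $f_i=1_{X_i}/\alpha_i$. In both cases $KL^5\ll n$. Inversion and translation preserve globalness, so it suffices to prove that
\begin{equation}\label{goal}
  \Lambda(f_1,\dots,f_k)\geq1-O(\eps)
\end{equation}
for each fixed small $\eps>0$ and all large $n$. From now on the constants in $O(\cdot)$ and $\lesssim$ depend only on $k$, while $o(\cdot)$ and $\ll$ refer to $n\to\infty$ with $\eps$ fixed. Put
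\[
  \ell=\lceil L/\eps\rceil.
\]
Let $\pi_i$ be a uniformly random element of $X_i$, viewed as a matching from $\Omega_i$ to $\Omega_{i+1}$. Given a set $H$ of vertices, called \emph{heavy}, we say that an edge is \emph{light} if it avoids $H$, and that a pattern is \emph{small} if it has fewer than $\ell$ light edges.

\begin{proposition}\label{heavy}
There are a set $H\subset\Omega_1\cup\dots\cup\Omega_k$ with $|H|\leq kL\ell/\eps^2$, and random patterns $T_i\subset\pi_i$, such that the following hold for each $i$. Write $T=T_i$, and let $\phi_T$ be the density of $\pi_i$ on $[T]$ conditional on $T$.
\begin{enumerate}
\item[(a)] $T$ covers $H\cap(\Omega_i\cup\Omega_{i+1})$, we have $\phi_T\leq2^\ell$, and $T$ is small with probability at least $1-2\eps$.
\item[(b)] If $N$ is a fixed set of at most $2\ell$ vertices, then the probability that $T$ is small and has a light edge meeting $N$ is at most $4\eps^2$.
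\item[(c)] For each such $N$ and each small $T$ there is a function $0\leq\phi_{T,N}\leq\phi_T$ on $[T]$ such that $\phi_{T,N}(T\cup S)\leq2^{|S|_N}$ for all $S$. For each $N$ these functions satisfy
\[
  \E\bigl[1_{T\text{ small}}\,(1-\phi_{T,N}(T))\bigr]\leq2\eps.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a set $H$ of vertices consider the cap
\[
  c_H(S)=2^{\min(\ell,|S|_H)},
\]
and let $V_i(H)\in[0,L]$ be the value of the program for $f_i$ with $P=\emptyset$. Each $V_i$ is nonincreasing in $H$. Choose $H$ to minimize $\sum_iV_i(H)+\eps^2|H|/\ell$. Comparison with $\emptyset$ gives the bound on $|H|$, and comparison with $H\cup N$ gives
\begin{equation}\label{smalldrop}
  V_i(H)-V_i(H\cup N)\leq2\eps^2\qquad(|N|\leq2\ell).
\end{equation}

Apply Lemma~\ref{program} to $f_i$ and $c_H$, and add to $T$ all edges of $\pi_i$ meeting $H$. The possible enlargements $T'$ of a given $T$ partition $[T]$, and each has $w(T')\leq c_H(T')=c_H(T)=w(T)$. So equality holds for all of them, and the enlarged pattern still satisfies the conclusions of Lemma~\ref{program}. We call it $T$ from now on. A permutation is itself a pattern, so $\phi_T\leq w\leq2^\ell$. By~\eqref{budget} the probability that $T$ is not small is at most $L/(\ell\log2)\leq2\eps$. This proves (a).

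Now apply Lemma~\ref{stability} with $c'=c_{H\cup N}$, using~\eqref{smalldrop}. The event in (b) implies $c'(T)\leq c_H(T)/2$, which proves (b). For (c) take $\phi_{T,N}=\min(w,w')/c_H(T)$. If $T$ is small then $w'(T\cup S)\leq c_H(T)2^{|S|_N}$. Moreover $1-\phi_{T,N}(T)$ is the expectation of $(1-w'(\pi_i)/w(\pi_i))_+$ given $T$.
\end{proof}

Fix this $H$, take the $k$ pairs $(\pi_i,T_i)$ to be independent, and put $h=|H|+k\ell$. A small $T_i$ has at most $h$ edges. Since $h=O_\eps(L^2)$ and $\ell=O_\eps(L)$, we have
\begin{equation}\label{sizes}
  Kh^2\ell\ll n\qquad\text{and}\qquad\ell^4\ll n.
\end{equation}

\section{Absorbing prescribed edges}\label{absorbing}

A \emph{flat pair} is a pattern $R$ together with a density $\psi$ on $[R]$ such that
\[
  |R|\leq2h\ell/\eps^2,\qquad\Ent(\psi)\leq\ell/\eps,\qquad\psi(R\cup S)\leq e^{\eps|S|/h}\quad\text{for all }S.
\]
A random set $F$ of edges is \emph{harmless} if, for every fixed flat pair $(R,\psi)$,
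\begin{equation}\label{harmless}
  \E\bigl[1_{F\text{ is a pattern avoiding }R}\,\min(1,\psi(R\cup F))\bigr]\geq1-O(\eps).
\end{equation}
We first show that the edges we will need are harmless, and then that harmless edges can be imposed on the pieces of Proposition~\ref{heavy}.

\subsection{Harmless edges}

We use the following consequence of the inequality of Carlen, Lieb, and Loss~\cite{cll}; see~\cite{cc} or~\cite[Theorem~4.2]{eberhard}.

\begin{theorem}[Subadditivity of entropy]\label{subadditivity}
Let $\pi$ be a random element of $S_n$ whose relative entropy with respect to the uniform distribution is $D$. Then the relative entropies of $\pi(1),\dots,\pi(n)$ with respect to the uniform distribution on $\Omega$ sum to at most $2D$.
\end{theorem}

It follows that a density of low entropy is insensitive to a uniformly random matching of moderate size. The next lemma extends this to any random pattern that can be hidden inside such a matching.

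\begin{lemma}\label{hiding}
Let $F$ be a random pattern with a fixed number $b$ of edges, and let $F'$ be an independent copy. Suppose that $Q\geq\max(b,1)$ and
\[
  \E\binom{|F\cap F'|}{t}\leq(Q/n)^{2t}\qquad\text{for all }t\geq1.
\]
If $\psi$ is a density on $A_n$ with $Q^2(1+\Ent(\psi))\ll n$, then $\E(1-\psi(F))_+=o(1)$.
\end{lemma}

\begin{proof}
Choose an integer $m$ with $Q^2\ll m\ll n/(1+\Ent(\psi))$. Let $M$ be a uniformly random matching with $m$ edges, and let $M^*$ be a uniformly random matching with $m$ edges containing $F$.

Take $\pi$ with density $\psi$, and reveal its values at $m$ distinct uniformly random points, one at a time. As a random element of $S_n$ it has relative entropy $D=\Ent(\psi)+\log2$. After $j$ steps the conditional distribution lives on a copy of $S_{n-j}$, and by the chain rule its expected relative entropy is at most $D$. By Theorem~\ref{subadditivity} the next value has expected relative entropy at most $2D/(n-j)$. The revealed matching therefore has relative entropy $O(mD/n)=o(1)$ with respect to $M$. Its likelihood ratio is $\psi(M)$, so Pinsker's inequality gives
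\begin{equation}\label{uniformM}
  \E|1-\psi(M)|=o(1).
\end{equation}

Next we compare $M^*$ with $M$. The probability that $M$ contains a given matching with $a\leq m$ edges is $q_a=\prod_{i<a}(m-i)/(n-i)^2$. As $m\leq n/2$ the factors decrease, so for $0\leq j\leq b$ we have
\[
  q_{2b-j}\leq q_bq_{b-j}\leq q_b^2(2n^2/m)^j.
\]
The likelihood ratio of $M^*$ with respect to $M$ is $\P(F\subset M\mid M)/q_b$, where $F$ is independent of $M$. Its second moment is at most
\[
  \E\,(2n^2/m)^{|F\cap F'|}\leq\sum_{t\geq0}\E\binom{|F\cap F'|}{t}(2n^2/m)^t\leq\sum_{t\geq0}(2Q^2/m)^t=1+o(1).
\]
So the distributions of $M^*$ and $M$ are at distance $o(1)$. Finally $\psi(F)=\E(\psi(M^*)\mid F)$, and convexity gives
\[
  \E(1-\psi(F))_+\leq\E(1-\psi(M^*))_+\leq\E(1-\psi(M))_++o(1).
\]
Now use~\eqref{uniformM}.
\end{proof}

When $k=3$, the two edges at a heavy vertex determine the third side of a triangle. The following lemma about these third sides is the only place where the full hypothesis of Theorem~\ref{main} is used.

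\begin{lemma}\label{closing}
If $k=3$, then for each $i$ the pattern
\[
  F=\bigl\{(\pi_{i-1}(v),\pi_{i+1}^{-1}(v)):v\in H\cap\Omega_{i-1}\bigr\}\subset\Omega_i\times\Omega_{i+1}
\]
is harmless.
\end{lemma}

\begin{proof}
Let $\sigma$ be either $\pi_{i-1}$ or $\pi_{i+1}^{-1}$, and let $K_\sigma$ be the corresponding $K_{i\mp1}$. Apply Lemma~\ref{program} to $\sigma$ with the cap $2^{\min(\ell,|S|)}$, obtaining a random pattern $U\subset\sigma$. Condition on the event $|U|<\ell$, which has probability at least $1-2\eps$ by~\eqref{budget}. Doing this for both choices of $\sigma$ moves the distribution of $F$ by $O(\eps)$, so we may work with the conditioned permutations. For $|S|\leq h$ they satisfy
\[
  \P(\sigma\supset S)\leq(4K_\sigma/n)^{|S|},\qquad\P(\sigma\supset S\mid U)\leq(4/n)^{|S\setminus U|}.
\]

Let $\sigma'$ be an independent copy of $\sigma$, and let $\mathbf v,\mathbf v'$ each be a $t$-tuple of distinct elements of $H\cap\Omega_{i-1}$. To bound the probability that $\sigma(\mathbf v)=\sigma'(\mathbf v')$, reveal $U$, then $\sigma'$, then $\sigma$. If $U$ covers $j$ entries of $\mathbf v$, then $\sigma'$ must contain $j$ prescribed edges, and after that $\sigma$ must contain $t-j$ prescribed edges outside $U$. Hence
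\[
  \P(\sigma(\mathbf v)=\sigma'(\mathbf v'))\leq a_\sigma(\mathbf v):=\E\,(4K_\sigma/n)^j(4/n)^{t-j},
  \qquad
  \sum_{\mathbf v}a_\sigma(\mathbf v)\leq\left(\frac{4K_\sigma\ell+4h}{n}\right)^t.
\]
By symmetry the same probability is also at most $a_\sigma(\mathbf v')$. Use the first bound for $\pi_{i-1}$ and the second for $\pi_{i+1}^{-1}$. These permutations are independent, so
\[
  \E\binom{|F\cap F'|}{t}\leq\sum_{\mathbf v,\mathbf v'}a_{\pi_{i-1}}(\mathbf v)\,a_{\pi_{i+1}^{-1}}(\mathbf v')\leq(Q/n)^{2t},
\]
where $Q^2=16(K_{i-1}\ell+h)(K_{i+1}\ell+h)=O_\eps(K_{i-1}K_{i+1}L^2)$.

Let $(R,\psi)$ be a flat pair. The probability that $F$ meets $R$ is $O(Kh|R|/n)=o(1)$, by~\eqref{sizes}. If we condition $F$ to avoid $R$, the moment bound still holds with $2Q$ in place of $Q$. Since
\[
  Q^2(1+\Ent(\psi))=O_\eps(K_{i-1}K_{i+1}L^3)\ll n,
\]
Lemma~\ref{hiding} applied in $[R]\cong A_{n-|R|}$ gives~\eqref{harmless}.
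\end{proof}

When $k\geq4$ every edge we add will have a uniformly random end, and matters are simpler. Let $D$ be a set of vertices avoiding a pattern $R$, with $|D|+|R|\ll n$. By revealing edges one at a time we see that
\begin{equation}\label{freeends}
\parbox{0.82\textwidth}{the edges at $D$ of a uniform element of $[R]$ are within distance $O(|D|(|D|+|R|)/n)$ of the edges obtained by joining each vertex of $D$ to an independent uniform vertex on the other side.}
\end{equation}

\begin{lemma}\label{free}
Let $D$ be a random list of at most $h$ vertices, distinct with probability $1-o(1)$, in which each given vertex appears with probability $O(Kh/n)$. Let $F$ be obtained by joining each entry of $D$ to an independent uniform vertex on the other side. Then $F$ is harmless.
\end{lemma}

\begin{proof}
Let $(R,\psi)$ be a flat pair. By~\eqref{sizes}, with probability $1-o(1)$ the entries of $D$ are distinct and avoid $R$. Fix such a $D$. By~\eqref{freeends} we may, at a cost of $o(1)$, replace $F$ by the edges at $D$ of a uniform element of $[R]$. Then $\psi(R\cup F)$ has mean $1$ and is at most $e^\eps$, which gives~\eqref{harmless}.
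\end{proof}

\subsection{Combining the two kinds of edges}

Proposition~\ref{heavy}(c) lets us trim a piece so that it is insensitive to the edges at $N$. We want to impose a harmless set $F$ as well. The trimming depends on $N$, and $N$ may be correlated with $F$, so it is conceivable that the trimmed part is just the part containing $F$. We get around this by decomposing the piece further, into flat pairs, and transferring the trimming to the weights of that decomposition.

\begin{proposition}\label{absorb}
Let $T$ be a fixed pattern with $|T|\leq h$, and let $\phi\leq2^\ell$ be a density on $[T]$. Let $N$ be a random set of vertices and $F$ a harmless random set of edges, not necessarily independent, with $|N|+|F|\leq h$. Suppose that for each value of $N$ we have a function $0\leq\phi_N\leq\phi$ such that $\phi_N(T\cup S)\leq2^{|S|_N}$ for all $S$.

Let $\mathcal G$ be the event that $F$ is a pattern avoiding $T$ and $N$. On $\mathcal G$, let $C$ be the set of edges at $N$ of a uniformly random element of $[T\cup F]$. Then on $\mathcal G$ there is a tame function $u\leq\phi$ on $[T\cup F\cup C]$, depending on $(N,F,C)$, such that
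\[
  \E\bigl[1_{\mathcal G}\,(1-u(T\cup F\cup C))_+\bigr]\leq\E(1-\phi_N(T))+O(\eps).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{program} to $\phi$ with the cap $c(S)=e^{\eps|S\setminus T|/h}$. This gives a random permutation $\pi$ with density $\phi$, a random pattern $R$ with $T\subset R\subset\pi$ and distribution $p$, and conditional densities $\psi_R$ satisfying $\psi_R(R\cup S)\leq e^{\eps|S|/h}$. None of these depends on $(N,F)$. Since $\Ent(\phi)\leq\ell$, Markov's inequality and~\eqref{budget} show that $(R,\psi_R)$ is a flat pair with probability at least $1-\eps$.

Fix $(N,F)$ satisfying $\mathcal G$, and write $C_x$ for the set of edges of $x$ meeting $N$. For each possible value $C$ of $C_x$ put
\begin{align*}
  a(R,C)&=p(R)\,\mu(C\mid R)\,\psi_R(R\cup C),\\
  \tau(R,C)&=\E\bigl(\phi_N(\pi)/\phi(\pi)\bigm|R,\ C_\pi=C\bigr)\in[0,1].
\end{align*}
Here $a$ is the joint distribution of $(R,C_\pi)$, and we set $\tau=0$ where $a=0$. Because $R\subset\pi$, for every pattern $J$ we have
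\begin{equation}\label{transfer}
  \sum_{R\supset J}\tau(R,C)a(R,C)\leq\mu(C\cup J\mid T)\,\phi_N(T\cup C\cup J)\leq2^{|J|}\mu(C\cup J\mid T),
\end{equation}
and the first inequality is an equality when $J=\emptyset$.

Call $(R,C)$ \emph{usable} if $(R,\psi_R)$ is a flat pair, $F$ avoids $R$, and $\psi_R(R\cup C)\geq1/2$. For $x\in[T\cup F]$ define
\[
  u(x)=\sum_{\substack{R\subset x\\(R,C_x)\text{ usable}}}\frac{p(R)\,\tau(R,C_x)\,\psi_R(x)}{\mu(R\mid T)}.
\]
By~\eqref{mixture} we have $0\leq u\leq\phi\leq2^\ell$. Let $C$ be a value of $C_x$ on $[T\cup F]$, and write $P=T\cup F\cup C$. For any pattern $P\cup S$,
\begin{equation}\label{uaverage}
  u(P\cup S)=\sum_{R:\,(R,C)\text{ usable}}p(R)\,\tau(R,C)\,\psi_R(R\cup P\cup S)\,\frac{\mu(R\mid P\cup S)}{\mu(R\mid T)}.
\end{equation}

\emph{Tameness.} We may assume that $S\cap P=\emptyset$ and, as $u\leq2^\ell$, that $|S|\leq\ell$. Consider a nonzero term of~\eqref{uaverage}. We have
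\[
  \psi_R(R\cup P\cup S)\leq e^{\eps(h+|S|)/h}\leq2\leq4\psi_R(R\cup C).
\]
Put $r=|R\setminus(T\cup C)|$ and $j=|R\cap S|$. As $F$ avoids $R$,
\[
  \frac{\mu(R\mid P\cup S)}{\mu(R\mid T\cup C)}=\frac{(n-|T\cup C|)_r}{(n-|P\cup S|)_{r-j}}\leq n^j\bigl(1+O(h/n)\bigr)^r\leq2n^j
\]
by~\eqref{sizes}. Also $\mu(R\mid T\cup C)/\mu(R\mid T)=\mu(C\mid R)/\mu(C\mid T)$. Grouping the terms according to $J=R\cap S$ and applying~\eqref{transfer}, we obtain
\begin{align*}
  u(P\cup S)&\leq\frac{8}{\mu(C\mid T)}\sum_{J\subset S}n^{|J|}\sum_{R\supset J}\tau(R,C)a(R,C)\\
  &\leq8\sum_{J\subset S}(2n)^{|J|}\mu(J\mid T\cup C)\leq8\sum_{J\subset S}4^{|J|}=8\cdot5^{|S|}.
\end{align*}
So $u$ is tame on $[P]$.

\emph{The average of $u$.} Suppose $R$ is a pattern of size $o(n)$ avoiding $F$. If $C$ avoids $F$ and is compatible with $R$, then $\mu(F\mid R\cup C)\geq\mu(F\mid R)$, or equivalently $\mu(C\mid R\cup F)\geq\mu(C\mid R)$. Since $N$ avoids $F$, the set $C_x$ avoids $F$ for all but a proportion $O(h^2/n)$ of $x\in[R]$. Therefore
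\begin{equation}\label{Cclose}
  \sum_C|\mu(C\mid R\cup F)-\mu(C\mid R)|\lesssim h^2/n=o(1).
\end{equation}
This applies in particular with $T$ in place of $R$.

For flat $(R,\psi_R)$ with $R$ avoiding $F$ put
\[
  b(R,C)=p(R)\,\mu(C\mid R\cup F)\,\psi_R(R\cup F\cup C).
\]
Since $\mu(F\mid R)\geq\mu(F\mid T)$, the case $S=\emptyset$ of~\eqref{uaverage} gives
\[
  \mu(C\mid T\cup F)\,u(T\cup F\cup C)\geq\sum_{R:\,(R,C)\text{ usable}}\tau(R,C)b(R,C).
\]
By~\eqref{transfer}, the quantities $\mu(C\mid T)-\sum_R\tau(R,C)a(R,C)$ are nonnegative and sum to $1-\phi_N(T)$. Together with~\eqref{Cclose} this yields
\begin{equation}\label{loss}
\begin{split}
  \sum_C\mu(C\mid T\cup F)\bigl(1-u(T\cup F\cup C)\bigr)_+\leq{}&1-\phi_N(T)+o(1)\\
  &+\sum_{\text{unusable}}a+\sum_{\text{usable}}(a-b)_+.
\end{split}
\end{equation}

It remains to bound the last two sums. For each $R$, when $C$ has distribution $\mu(\cdot\mid R)$ the variable $\psi_R(R\cup C)$ has mean $1$ and is at most $e^\eps$. So the pairs with $\psi_R(R\cup C)<1/2$ have total $a$-mass $O(\eps)$, as do the pairs for which $(R,\psi_R)$ is not flat. A flat pair with $R$ meeting $F$ contributes $p(R)$. For a flat pair with $R$ avoiding $F$, we have $a(R,C)\leq e^\eps p(R)\mu(C\mid R)$ and $b(R,C)\leq e^\eps p(R)\mu(C\mid R\cup F)$, while $\sum_Cb(R,C)=p(R)\psi_R(R\cup F)$. So by~\eqref{Cclose},
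\[
  \sum_C(a(R,C)-b(R,C))_+\leq p(R)\bigl(e^\eps-\psi_R(R\cup F)+o(1)\bigr).
\]
Altogether the last two sums in~\eqref{loss} are at most
\[
  O(\eps)+\sum_{R:\,(R,\psi_R)\text{ flat}}p(R)\bigl(1-1_{F\text{ avoids }R}\min(1,\psi_R(R\cup F))\bigr).
\]
Multiply~\eqref{loss} by $1_{\mathcal G}$, average over $(N,F)$, and apply~\eqref{harmless} to each flat pair.
\end{proof}

\section{Counting solutions}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{main4}]
We must prove~\eqref{goal}. Sample $T_1,\dots,T_k$ independently as in Proposition~\ref{heavy}, and write $\phi_i=\phi_{T_i}$. We define a collection of paths, called \emph{stubs}. Each $v\in H\cap\Omega_j$ gives a stub of length two, consisting of the edges of $T_{j-1}$ and $T_j$ at $v$. Each light edge of a small $T_j$ is a stub of length one. There are at most $h$ stubs. Complete each of them to a $k$-cycle through $\Omega_1,\dots,\Omega_k$ by choosing all the missing vertices independently and uniformly. Let $\mathcal E$ be the event that every $T_j$ is small and the cycles are pairwise vertex-disjoint.

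Among the new edges between $\Omega_i$ and $\Omega_{i+1}$, let $C_i$ consist of those attached to an end of their own stub of length one, and let $N_i$ be the set of these ends. Let $F_i$ consist of the other new edges between $\Omega_i$ and $\Omega_{i+1}$. Then $|N_i|\leq2\ell$ and $|N_i|+|F_i|\leq h$. The triple $(N_i,F_i,C_i)$ comes from stubs containing no edge of $T_i$, so it is independent of $(\pi_i,T_i)$.

\emph{The event $\mathcal E$ has probability $1-O(\eps)$.} All the $T_j$ are small with probability $1-O(\eps)$. In that case two cycles can meet in only three ways.
\begin{enumerate}
\item A newly chosen vertex lies in another cycle. This has probability $O(h^2/n)$.
\item Two light edges meet. Then a light edge of some $T_i$ meets $N_i$, which has probability $O(\eps^2)$ by Proposition~\ref{heavy}(b).
\item An end of a stub of length two lies in another stub. Say this end is $\pi_j(v)$ with $v\in H\cap\Omega_j$; the case of $\pi_{j-1}^{-1}(v)$ is symmetric. Then $\pi_j(v)$ is covered by $T_{j+1}$. Indeed, the other stub either contains an edge of $T_{j+1}$ at this vertex, or contains the edge $(v,\pi_j(v))$, in which case $\pi_j(v)$ is heavy. Since $T_{j+1}$ is independent of $\pi_j$ and $X_j$ is $K$-global, the total probability is $O(Kh^2/n)$.
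\end{enumerate}
The claim follows from~\eqref{sizes}.

\emph{Reduction to the cosets given by the cycles.} On $\mathcal E$, the edges of the cycles between $\Omega_i$ and $\Omega_{i+1}$ form the pattern $P_i=T_i\cup F_i\cup C_i$. Let $\Lambda_P$ be the average of $\prod_i\phi_i(x_i)$ over the solutions of $x_k\cdots x_1=1$ with $x_i\in[P_i]$. We claim that
\begin{equation}\label{reduction}
  \Lambda(f_1,\dots,f_k)\geq(1-o(1))\,\E[1_{\mathcal E}\Lambda_P].
\end{equation}
By~\eqref{mixture} and multilinearity,
\[
  \Lambda(f_1,\dots,f_k)=\E\,\frac{\Lambda(\phi_11_{[T_1]},\dots,\phi_k1_{[T_k]})}{\mu(T_1)\cdots\mu(T_k)}.
\]
Fix small $T_1,\dots,T_k$ whose stubs are disjoint. Suppose that there are $s$ stubs, with $e=\sum_i|T_i|\leq2h$ edges in all. Then there are $(k-1)s-e$ missing vertices. Each completion to disjoint cycles is contained in a proportion $(n)_s^{-(k-1)}$ of all solutions, and no solution contains two different completions. Moreover
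\[
  \frac{(n)_s^{-(k-1)}}{\mu(T_1)\cdots\mu(T_k)}\geq\frac{(n-h)^e}{n^{(k-1)s}}=(1-o(1))\,n^{e-(k-1)s},
\]
and $n^{e-(k-1)s}$ is the probability with which we chose that completion. All other terms are nonnegative, and discarding them proves~\eqref{reduction}.

\emph{Each $F_i$ is harmless.} If $k=3$, then $F_i$ is the pattern of Lemma~\ref{closing}. If $k\geq4$, then every edge of $F_i$ has at least one newly chosen end. Select one such end in each edge, and list the other ends. Each entry of the list is either uniformly random or of the form $\pi_j^{\pm1}(v)$ with $v\in H$, and the entries of the second kind are distinct. So Lemma~\ref{free} applies.

\emph{Conclusion.} For each $i$ and each small value of $T_i$, apply Proposition~\ref{absorb} to $\phi_i$, the pair $(N_i,F_i)$, and the functions $\phi_{T_i,N}$ of Proposition~\ref{heavy}(c). If $F_i$ is a pattern and $T_i,F_i,N_i$ avoid one another, as happens on $\mathcal E$, then by~\eqref{freeends} the distribution of $C_i$ given $(T_i,F_i,N_i)$ is within $O(h^2/n)$ of that of the set $C$ in Proposition~\ref{absorb}. So on $\mathcal E$ there are tame functions $u_i\leq\phi_i$ on $[P_i]$ such that
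\[
  \E\bigl[1_{\mathcal E}\,(1-u_i(P_i))_+\bigr]\lesssim\eps.
\]

On $\mathcal E$, choose one solution containing the $s$ cycles, and use it to identify the uncovered vertices of $\Omega_1,\dots,\Omega_k$ with one another. This identifies each $[P_i]$ with $A_{n-s}$, in such a way that solutions correspond to solutions. By Proposition~\ref{tame},
\[
  \Lambda_P\geq\prod_iu_i(P_i)-o(1)\geq1-\sum_i(1-u_i(P_i))_+-o(1).
\]
Inserting this in~\eqref{reduction} gives~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{structure}]
Let $X'$ be the set of elements of $X$ lying in no such coset, and suppose that $|X'|\geq\delta|X|$ for some fixed $\delta>0$ and infinitely many $n$. In every coset $[S]$ with $S\neq\emptyset$, the density of $X'$ is at most $K^{|S|}\alpha$. So $X'$ is $K/\delta$-global, of density at least $e^{-L'}$ with $L'=L+\log(1/\delta)$. Theorem~\ref{main} applies with $K_1=K_2=K_3=\max(K/\delta,L'^2)$, and gives a solution of $xy=z$ in $X'$. This is a contradiction.
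\end{proof}

\begin{proof}[Proof of Corollary~\ref{bogolyubov}]
Let $L=\max(1,\log(1/\alpha))=n^{o(1)}$. Given $K\geq2$, choose a pattern $S$ maximizing $1_X(S)/K^{|S|}$. Comparison with $\emptyset$ gives $K^{|S|}\leq1/\alpha$, so
\[
  \mu(S)\geq n^{-|S|}\geq\alpha^{\log n/\log K}.
\]
Write $[S]=gU$, where $U\cong A_{n-|S|}$ is a pointwise stabilizer, and write $X\cap[S]=gB$. By maximality $B$ is a $K$-global subset of $U$, of density at least $\alpha$.

Take first $K=n^{1-o(1)}$ with $KL^5\ll n$. Theorem~\ref{main4} gives $BB^{-1}BB^{-1}=U$, so $XX^{-1}XX^{-1}\supset gUg^{-1}$. Take next $K=n^{1/2-o(1)}$ with $K^2L^3\ll n$. Theorem~\ref{main}, applied to $B$, $B^{-1}$, and $zB^{-1}$ for each $z\in U$, gives $BB^{-1}B=U$. So $XX^{-1}X\supset[S]$.

The first exponent is optimal because $X$ may be a subgroup, and the second by Section~\ref{nocoset}.
\end{proof}

\section{Open questions}

We expect that the hypothesis $K_i\geq L^2$ in Theorem~\ref{main} is unnecessary, so that $K^2L^3\ll n$ implies one-sided mixing throughout the range $L\ll n^{1/3}$. The theorem of Keevash and Lifshitz~\cite{kl} supports this at the end of the range where $K$ is bounded. Our argument stops at $n^{1/7}$ because it fixes the edges at about $L^2$ heavy vertices, although only about $L$ of them should matter in any one solution.

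One can also ask when a single solution exists. For bounded $K$, the largest $K$-global product-free subset of $A_n$ has density at most $\exp(-cn^{1/3})$ by the level-$d$ inequality of~\cite{kl}, and at least $\exp(-O(n^{1/2}))$, once $K$ is a large enough constant, by Section~\ref{globalfree}. Is the lower bound the truth? The exponents are the same two that separate Gowers's theorem from Eberhard's, now one exponential higher.

Finally, everything here depends on cosets of point stabilizers, and on the fact that many of them can be intersected while leaving a group of the same kind. Groups of bounded rank offer nothing similar. In particular we have made no progress on the question in~\cite{eberhard} of whether $\mathrm{SL}_2(p)$ has one-sided mixing at densities between $p^{-1/2}$ and $p^{-1/3}$.

\end{document}
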